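# A direct proof of the orthogonality formulas for character sheaves on disconnected groups

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G$ be a possibly disconnected reductive group over $\mathbf k=\bar{\mathbf F}_q$, with Frobenius map $F$. The main results of Lusztig's paper [V], as singled out in its abstract, are the orthogonality formulas [V, 24.4, 24.6, 24.15, 24.16, 24.18, 24.20]. This note proves all of them. Sections 25–27 of [V], including Theorem 26.5, do not use these formulas and are not treated here.

The difficulty is that an $F$-stable Levi subgroup need not be a Levi of any $F$-stable parabolic. In [V], as in the connected case [CS, §9], this is overcome by a joint induction on two formulas. That induction uses the character formula [III, 16.14], the descent of cuspidality and cleanness to centralizers, a variation of the local systems, and a separate argument for $q=2$.

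None of these is needed. We push forward along the characteristic polynomial $\sigma$. On a generic fibre of $\sigma$, orthogonality is a change of variables in a finite sum. Each side is the characteristic function of a complex with no perverse constituent of small support, so the identity extends to every fibre. The support condition does not involve Frobenius, so any parabolic can be used to check it. The resulting Theorem 1.5 is finer than the formulas of [V] and assumes no cleanness.

The closest earlier argument is Lusztig's [IC, §5], [II, §7]. There the top cohomology sheaf of a similar direct image is recovered from its generic part, for use in the generalized Springer correspondence. The step added here is to use the whole direct image, together with its Frobenius structure. The Bruhat argument in 3.1 is that of [II, 7.8] and [V, 23.7]. Extending an identity by controlling supports is a known method, used notably by Ngô [Ng]. Averaging over twisted forms, as in 4.6, is standard; compare [V, 24.17]. For connected groups, [LL] gives another geometric treatment of the orthogonality of ordinary Green functions, and [GRV] studies twisted induction by higher categorical traces.

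Section 1 states the basic formula, and Sections 2 and 3 prove it. Section 4 deduces the formulas for admissible complexes. No result of [V] is used.

*Notation.* Complexes are bounded constructible $\bar{\mathbf Q}_l$-complexes. Those on closed subsets of $G$ are extended by zero. A *Frobenius structure* on $M$ is an isomorphism $F^*M\to M$, and $\chi_M$ is the associated characteristic function. We put ${}^nM=\mathrm{Ad}(n^{-1})^*M$. We write $\mathcal Z_H$ for the centre of $H$, $U_P$ for the unipotent radical of $P$, and $g_s$ for the semisimple part of $g$. A check denotes the dual of a local system or of a Frobenius structure, and likewise for their intersection cohomology extensions.

## Contents

1. Statement of the formula.
2. Complexes on the space of polynomials.
3. Proof of the formula.
4. Admissible complexes.

## 1. Statement of the formula

**1.1.** We recall the setting of [I]. Let $P$ be a parabolic of $G^0$ with Levi $L$, and let $\delta$ be a connected component of $N_GL\cap N_GP$. The torus $Z=(\mathcal Z_L\cap Z_G(y))^0$ does not depend on $y\in\delta$. An *isolated stratum* $S\subset\delta$ is an orbit of $Z\times L$, acting by $(z,x):y\mapsto xzyx^{-1}$, whose elements satisfy
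$$(\mathcal Z_{Z_L(y_s)^0}\cap Z_G(y))^0=Z.$$
Let $\mathcal S(S)$ be the semisimple category of local systems on $S$ that are equivariant for $(z,x):y\mapsto xz^ryx^{-1}$, for some $r\ge1$ prime to $q$.

A *datum* is a triple $(L,S,\mathcal E)$ with $\mathcal E\in\mathcal S(S)$, not necessarily irreducible. Put $K=IC(\bar S,\mathcal E)$. We call $\mathcal E$ *clean* if $K$ vanishes on $\bar S-S$. We call it *strongly cuspidal* if $H^*_c(yU_R,K)=0$ for every proper parabolic $R$ of $L$ and every $y\in\delta$ normalizing $R$.

**1.2.** The set $S^*=\{y\in S;\ Z_G(y_s)^0\subset L\}$ is open dense in $S$. Put
$$\tilde Y=\{(g,xL)\in G\times G^0/L;\ x^{-1}gx\in S^*\},\qquad W=\{n\in N_{G^0}L;\ nSn^{-1}=S\}/L.$$
The first projection $\pi$ makes $\tilde Y$ a principal $W$-bundle over a smooth irreducible subvariety $Y$ of $G$ [I, §3]. Let $\tilde{\mathcal E}$ be the local system on $\tilde Y$ with stalk $\mathcal E_{x^{-1}gx}$ at $(g,xL)$, and set
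$$\mathfrak K=\mathfrak K(L,S,\mathcal E)=IC(\bar Y,\pi_!\tilde{\mathcal E}).$$

A datum is *$F$-stable* if $L$ and $S$ are $F$-stable and $\mathcal E$ is given a Frobenius structure. Then $K$ and $\mathfrak K$ inherit Frobenius structures. Nothing is assumed about $F(P)$.

Suppose that $S=Z\mathbf c$ for a unipotent $L$-class $\mathbf c$, and that $\mathcal E=\bar{\mathbf Q}_l\boxtimes\mathcal F$. We then say that the datum is *unipotent*. In this case the restriction of $\chi_{\mathfrak K}$ to unipotent elements is the generalized Green function $Q$ of [III, 15.12].

**1.3.** We use the following basic facts from [I].

(a) $Z_{G^0}(Z)=L$. See [I, 1.10].

(b) For $y\in\bar S$ there is $y'\in S$ with $y'_s=y_s$ and $y'^{-1}y\in Z_L(y_s)^0$. See [I, 1.22(b)].

(c) Let $K_P$ be the inverse image of $K$ under the projection $\bar SU_P\to\bar S$. Let $X=\{(g,xP);\ x^{-1}gx\in\bar SU_P\}$, and let $\bar K$ be the complex on $X$ obtained by descent from $K_P$ via $(g,x)\mapsto x^{-1}gx$. The first projection $\psi:X\to G$ is proper and $\psi_!\bar K\cong\mathfrak K$. See [I, 5.7].

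**1.4.** Fix an embedding $G\subset GL(V)$ over $\mathbf F_q$. Let $\mathfrak a$ be the variety of monic polynomials of degree $\dim V$ with nonzero constant term. Define
$$\sigma:G\to\mathfrak a,\qquad \sigma(g)=\det(t-g).$$
This map is invariant under conjugation, and $\sigma(g)=\sigma(g_s)$. Its fibre over $a_1=(t-1)^{\dim V}$ is the set of unipotent elements.

A normal unipotent subgroup $U$ of a subgroup $H\subset G$ acts trivially on the composition factors of the $H$-module $V$. Hence $\sigma(hu)=\sigma(h)$ for $h\in H$, $u\in U$.

**Theorem 1.5.** *Let $(L',S',\mathcal E')$ and $(L'',S'',\mathcal E'')$ be $F$-stable data with $\mathcal E',\mathcal E''$ strongly cuspidal. Let $N=\{n\in G^0;\ n^{-1}L'n=L''\}$. For every $a\in\mathfrak a^F$,*
$$\frac1{|G^{0F}|}\sum_{\substack{g\in G^F\\ \sigma(g)=a}}\chi_{\mathfrak K'}(g)\chi_{\mathfrak K''}(g)
=\frac1{|L'^F||L''^F|}\sum_{n\in N^F}\ \sum_{\substack{y\in G^F\\ \sigma(y)=a}}\chi_{K'}(y)\chi_{K''}(n^{-1}yn).$$

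The proof occupies Sections 2 and 3.

**Corollary 1.6.** *Assume in addition that either $L',L''$ are not $G^0$-conjugate, or $\mathcal E',\mathcal E''$ are clean. Let $\Theta=\{n\in N^F;\ n^{-1}S'n=S''\}$.*

(a) *In 1.5 one may replace $N^F,K',K''$ by $\Theta,\mathcal E',\mathcal E''$, and let $y$ run over the elements of $S'^F$ with $\sigma(y)=a$.*

(b) ([V, 24.4].) *We have*
$$\frac1{|G^{0F}|}\sum_{g\in G^F}\chi_{\mathfrak K'}(g)\chi_{\mathfrak K''}(g)=\frac1{|L'^F||L''^F|}\sum_{n\in\Theta}\sum_{y\in S'^F}\chi_{\mathcal E'}(y)\chi_{\mathcal E''}(n^{-1}yn).$$

(c) ([V, 24.6].) *If both data are unipotent, then*
$$\frac1{|G^{0F}|}\sum_{u\in G^F_{un}}Q'(u)Q''(u)=\frac1{|L'^F||L''^F|}\sum_{n\in\Theta}\sum_{y\in\mathbf c'^F}\chi_{\mathcal F'}(y)\chi_{\mathcal F''}(n^{-1}yn).$$

In the first case $N$ is empty. In the second, a nonzero term in 1.5 requires $y\in S'\cap nS''n^{-1}$, and two isolated strata of $N_GL'$ that meet are equal. This gives (a). Summing over $a$ gives (b), and taking $a=a_1$ gives (c). ∎

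## 2. Complexes on the space of polynomials

**2.1.** Let $\mathcal D_d$ be the class of complexes $M$ on $\mathfrak a$ such that every simple constituent of every ${}^pH^iM$ has support of dimension $\ge d$. This class is stable under shifts and extensions.

**Lemma 2.2.** *Let $M_1,M_2\in\mathcal D_d$ have Frobenius structures. Let $\Delta\subset\mathfrak a$ be closed and $F$-stable, of dimension $<d$. Suppose that for every $m\ge1$ the characteristic functions of $M_1,M_2$ relative to $F^m$ agree outside $\Delta$. Then $\chi_{M_1}=\chi_{M_2}$ on $\mathfrak a^F$.*

Work in the Grothendieck group of perverse sheaves with Frobenius structure. Write $[M_1]-[M_2]=\sum n_A[A]$, where the $A$ are distinct simple objects occurring in the perverse cohomology of $M_1$ or $M_2$. No $A$ is supported on $\Delta$. So each $A$ is the intermediate extension of its restriction to $\mathfrak a-\Delta$, and these restrictions are simple and pairwise non-isomorphic.

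By Chebotarev's theorem, in the form [La, 1.1.2], distinct simple perverse sheaves on an $\mathbf F_q$-variety have linearly independent characteristic functions, when all $F^m$ are taken together. Hence every $n_A$ is zero.

The cited theorem concerns étale sheaves, but it extends to arbitrary Frobenius structures. Indeed, each $A$ is an étale object with its Frobenius multiplied by a constant $b$ [De, 1.3.14]. Comparing Frobenius eigenvalues at each point splits a linear relation according to the $l$-adic absolute value of $b$. Each part becomes étale after a common rescaling. ∎

**Lemma 2.3.** *Let $(L,S)$ be as in 1.1, and let $d=\dim Z$.*

(a) *For $y\in S$, the map $Z\to\mathfrak a$, $z\mapsto\sigma(zy)$, is finite.*

(b) *If a complex $M$ on $\bar S$ is equivariant for the $Z$-action $z:y\mapsto z^ry$, for some $r\ge1$, then $\sigma_!M\in\mathcal D_d$.*

Let $V=\bigoplus V_\lambda$ be the weight decomposition under $Z$. Each $V_\lambda$ is stable under $\delta$. Taking characteristic polynomials on the $V_\lambda$ factors $\sigma$ as
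$$\bar S\xrightarrow{\ \tau\ }\prod_\lambda\mathfrak a_\lambda\xrightarrow{\ \mu\ }\mathfrak a.$$
Here $\mu$ is multiplication of polynomials, which is a finite map.

Let $Z$ act on $\mathfrak a_\lambda$ by multiplying the roots by $\lambda(z)$. Then $\tau$ is equivariant, and by 1.3(b) its image is a single orbit $B$. The orbit map $z\mapsto\tau(zy)$ is finite. To see this, compose it with the constant terms: the result is a translate of the homomorphism $z\mapsto(\lambda(z)^{\dim V_\lambda})_\lambda$, which has finite kernel. This proves (a), and shows that $B$ is closed, smooth and irreducible of dimension $d$.

By base change, the cohomology sheaves of $\tau_!M$ become constant under the finite map $z\mapsto\tau(z^ry)$. So they are local systems $\mathcal L$ on $B$ with finite monodromy. Since $\mu$ is finite, $\mu_!\mathcal L[d]$ is the intermediate extension of a local system with finite monodromy on a dense open subset of $\mu(B)$. It is therefore a direct sum of simple perverse sheaves with support $\mu(B)$. Finally, $\sigma_!M$ is an iterated extension of shifts of these $\mu_!\mathcal L$. ∎

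**Lemma 2.4.** *Let $(L,S,\mathcal E)$ be an $F$-stable datum. Put $\Delta=\{\sigma(y);\ y\in\bar S,\ Z_G(y_s)^0\not\subset L\}$.*

(a) *$\Delta$ is closed and $F$-stable, of dimension $<\dim Z$.*

(b) *If $y\in\bar S$ and $\sigma(y)\notin\Delta$, then $L=Z_{G^0}(T(y))$, where $T(y)=(\mathcal Z_{Z_G(y_s)^0}\cap Z_G(y))^0$.*

(c) *If $g\in G^F$ and $\sigma(g)\notin\Delta$, then*
$$\chi_{\mathfrak K}(g)=|L^F|^{-1}\sum_{x\in G^{0F}}\chi_K(x^{-1}gx).$$

We prove (a). The set $\Delta$ is clearly $F$-stable. The condition $Z_G(y_s)^0\subset L$ is equivalent to the non-vanishing of
$$D(y)=\det(1-\mathrm{Ad}(y),\ \mathrm{Lie}\,G/\mathrm{Lie}\,L).$$
Fix $y_0\in S$. By 1.3(b), $\Delta$ is the image of $\{z\in Z;\ D(zy_0)=0\}$ under the finite map of 2.3(a). By 1.3(a), the weights $\lambda_i$ of $Z$ on $\mathrm{Lie}\,G/\mathrm{Lie}\,L$ are nontrivial. So $D(zy_0)$, which has the form $\prod_i(1-c_i\lambda_i(z))$, is not identically zero.

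We prove (b). We have $Z_G(y_s)^0=Z_L(y_s)^0$. Take $y'$ as in 1.3(b). A central element of $Z_L(y_s)^0$ commutes with $y$ if and only if it commutes with $y'$. Since $y'$ is isolated, $T(y)=Z$. Now apply 1.3(a).

We prove (c). Let a subscript $0$ denote the part lying over $\mathfrak a-\Delta$. For $y\in\bar S_0$, the group $U_P\cap Z_G(y_s)$ is connected [I, 1.11], so it lies in $L$ and is trivial. Also, $1-\mathrm{Ad}(y)$ is invertible on $\mathrm{Lie}\,U_P$. Orbits of unipotent groups on affine varieties are closed, so $u\mapsto uyu^{-1}$ is an isomorphism $U_P\to yU_P$. Hence conjugation gives an isomorphism $U_P\times\bar S_0\to\bar S_0U_P$. This identifies $X_0$ with
$$\tilde X=\{(g,xL);\ x^{-1}gx\in\bar S_0\},$$
and $\bar K$ with the complex $\tilde K$ obtained by descent from $K$. By 1.3(c), $pr_{1!}\tilde K\cong\mathfrak K|_{G_0}$.

The pair $(\tilde X,\tilde K)$ does not involve $P$, so $pr_{1!}\tilde K$ has a natural Frobenius structure. Over a dense open subset of $\bar Y$ it is $\pi_!\tilde{\mathcal E}$ with its given structure. A morphism of intersection cohomology complexes is determined by its restriction to such a subset. So the two complexes are isomorphic compatibly with Frobenius. The trace formula and Lang's theorem for $L$ now give (c). ∎

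## 3. Proof of the formula

**Lemma 3.1.** *In the setting of 1.5, and disregarding Frobenius, $\sigma_!(\mathfrak K'\otimes\mathfrak K'')$ is an iterated extension of shifts of the complexes $\sigma_!(K'\otimes{}^nK'')$ with $n\in N$.*

Choose parabolics $P',P''$ as in 1.1. After conjugating the second datum, we may assume that $L'$ and $L''$ contain a common maximal torus $T$. By 1.3(c), $\mathfrak K'\otimes\mathfrak K''$ is the direct image of $\bar K'\boxtimes\bar K''$ from $X'\times_GX''$.

Take a Borel subgroup $B'$ with $T\subset B'\subset P'$. Apply the Bruhat decomposition for $B'$ first to $G^0/P'$ and then to $G^0/P''$. This filters $G^0/P'\times G^0/P''$ by closed subsets whose successive differences are affine spaces
$$E=\{(hP',hwP'');\ h\in U_vvU_w\}\cong U_v\times U_w.$$
Here $v,w\in N_{G^0}T$, and the unipotent subgroups $U_v,U_w\subset B'$ parametrize the cells of $vP'$ and $wP''$.

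Over $E$, the substitution $g\mapsto h^{-1}gh$ preserves $\sigma$ and turns our variety and complex into products with $E$. So this piece contributes a shift of $\sigma_!(K'_{P'}\otimes{}^w(K''_{P''}))$. Replacing the second datum by its $w$-conjugate, it suffices to show:

(a) *$\sigma_!(K'_{P'}\otimes K''_{P''})$ is zero if $L'\ne L''$, and is a shift of $\sigma_!(K'\otimes K'')$ if $L'=L''$.*

The tensor product is supported on $H=N_GP'\cap N_GP''$. Put
$$M=H\cap N_GL'\cap N_GL'',\quad U_1=L'\cap U_{P''},\quad U_2=L''\cap U_{P'},\quad U_3=U_{P'}\cap U_{P''}.$$
Multiplication identifies $M\times U_1\times U_2\times U_3$ with $H$; see [I, 1.25]. At $mu_1u_2u_3$, our complex has stalk $K'_{mu_1}\otimes K''_{mu_2}$, and $\sigma$ has value $\sigma(m)$. By the Künneth formula, the direct image on $M$ has stalk at $m$ equal to
$$R\Gamma_c(mU_1,K')\otimes R\Gamma_c(mU_2,K'')[-2\dim U_3].$$

If $L'\ne L''$, then either $L'\cap P''$ is a proper parabolic of $L'$, or $L''\cap P'$ is a proper parabolic of $L''$. These parabolics are normalized by $m$ and have unipotent radicals $U_1$ and $U_2$. So the stalk vanishes by strong cuspidality. If $L'=L''$, then $U_1=U_2=1$ and the direct image is a shift of $K'\otimes K''$. This proves (a). ∎

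**3.2.** We prove Theorem 1.5. The statement is symmetric in the two data, so we may assume that $d=\dim Z'\ge\dim Z''$.

Let $n\in N$. The complex $K'\otimes{}^nK''$ is zero unless $n\delta''n^{-1}=\delta'$. In that case $nZ''n^{-1}=Z'$, and 2.3(b) applies. Hence

(a) $\sigma_!(K'\otimes{}^nK'')\in\mathcal D_d$ for all $n\in N$.

Let $J$ be the complex on $N\times G$ obtained by tensoring the inverse images of $K'$ and $K''$ under $(n,y)\mapsto y$ and $(n,y)\mapsto n^{-1}yn$. Put $\rho(n,y)=\sigma(y)$, and define
$$M_1=\sigma_!(\mathfrak K'\otimes\mathfrak K'')\otimes R\Gamma_c(L'\times L'',\bar{\mathbf Q}_l),\qquad M_2=\rho_!J\otimes R\Gamma_c(G^0,\bar{\mathbf Q}_l).$$
Both have Frobenius structures. By the trace formula, the theorem says that $\chi_{M_1}=\chi_{M_2}$.

By (a) and 3.1, $M_1\in\mathcal D_d$. The variety $N$ is a finite union of cosets $nL''$. By equivariance, the restriction of $J$ to $nL''\times G$ is the inverse image of $K'\otimes{}^nK''$. So $M_2\in\mathcal D_d$ as well.

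Let $\Delta',\Delta''$ be as in 2.4, and take $a\in\mathfrak a^F$ outside $\Delta'\cup\Delta''$. Apply 2.4(c) to both factors, then substitute $y=x'^{-1}gx'$ and $n=x'^{-1}x''$:
$$\chi_{M_1}(a)=\sum_{\substack{g\in G^F\\ \sigma(g)=a}}\ \sum_{x',x''\in G^{0F}}\chi_{K'}(x'^{-1}gx')\,\chi_{K''}(x''^{-1}gx'')
=|G^{0F}|\sum_{n\in G^{0F}}\ \sum_{\substack{y\in G^F\\ \sigma(y)=a}}\chi_{K'}(y)\,\chi_{K''}(n^{-1}yn).$$
For a nonzero term, 2.4(b) gives $L''=Z_{G^0}(T(n^{-1}yn))=n^{-1}L'n$. So only $n\in N^F$ contribute, and $\chi_{M_1}(a)=\chi_{M_2}(a)$.

The same computation holds for every $F^m$. Since $\dim(\Delta'\cup\Delta'')<d$, Lemma 2.2 finishes the proof. ∎

## 4. Admissible complexes

**Lemma 4.1.** *Let $(L,S)$ be $F$-stable, and suppose that $\mathcal S(S)$ contains a strongly cuspidal $\mathcal E\neq0$. For any $\mathcal G\in\mathcal S(S)$ with a Frobenius structure,*
$$|L^F|^{-1}\sum_{y\in S^F}\chi_{\mathcal G}(y)=q^{\dim S-\dim L}\,\mathrm{tr}(F,H^0(S,\mathcal G)).$$

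We first show that $Z_L(y)^0/Z$ is unipotent for $y\in S$ (compare [II, 10.2]). Otherwise some cocharacter $\lambda$ of $Z_L(y)$ is not central in $L$. It defines a proper parabolic $R$ of $L$, normalized by $y$. Conjugation by $\lambda$ contracts $\Omega=yU_R\cap\bar S$ to $y$. Since $\bar S-S$ is closed and $\lambda$-stable, $\Omega\subset S$. An equivariant local system on a variety contracted to a point is constant. So $H_c^{2\dim\Omega}(\Omega,\mathcal E)\ne0$, contradicting strong cuspidality.

Now let $H=Z\times L$ act on $S$ as in 1.1, with $r$ chosen so that $\mathcal G$ is equivariant. Take $y\in S^F$. By 2.3(a), $H_y^0=1\times Z_L(y)^0$. The covering $\tilde S=H/H_y^0\to S$ has group $\Pi=H_y/H_y^0$ and trivializes $\mathcal G$.

Let $\gamma\in\Pi$. By Lang's theorem, the fixed points of $\gamma F$ on $\tilde S$ form one $H^F$-orbit. By the first paragraph, its stabilizers have order $|Z^F|q^{\dim L-\dim S}$. So $|\tilde S^{\gamma F}|=|L^F|q^{\dim S-\dim L}$, independently of $\gamma$. The lemma now follows from
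$$\sum_{y\in S^F}\chi_{\mathcal G}(y)=|\Pi|^{-1}\sum_{\gamma\in\Pi}|\tilde S^{\gamma F}|\ \mathrm{tr}(\gamma F,H^0(\tilde S,\mathcal G)).\qquad∎$$

**4.2.** In the setting of 1.6, let $\mathcal E',\mathcal E''$ be irreducible. For $n\in\Theta$, the space $H^0(S',\mathcal E'\otimes{}^n\mathcal E'')$ is zero unless $n$ belongs to
$$\Theta_0=\{n\in\Theta;\ {}^n\mathcal E''\cong\check{\mathcal E}'\}.$$
For $n\in\Theta_0$ it is a line, on which $F$ acts by a scalar $\zeta(n)$.

**Proposition 4.3** ([V, 24.15, 24.16]). *The two sides of 1.6(b) are equal to*
$$q^{\dim S'-\dim L'}\,|L'^F|^{-1}\sum_{n\in\Theta_0}\zeta(n).$$
*For unipotent data, the two sides of 1.6(c) are equal to the same expression divided by $|Z'^F|$.*

Apply 4.1 to $\mathcal E'\otimes{}^n\mathcal E''$, noting that $|L'^F|=|L''^F|$ when $\Theta\neq\emptyset$. For unipotent data, $S'^F=Z'^F\times\mathbf c'^F$ and the summands do not depend on the first coordinate. ∎

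The first datum is called *effective* if every isomorphism ${}^n\mathcal E'\to\mathcal E'$, with $n\in G^{0F}$ normalizing $(L',S')$, commutes with Frobenius. This holds for unipotent data [IV, 21.8]. In the effective case these isomorphisms identify the lines of 4.2 compatibly with $F$. So $\zeta$ is constant and the sum is $\zeta|\Theta_0|$, which is the form given in [V].

**4.4.** Let $(L,S)$ be $F$-stable and let $\mathcal E\in\mathcal S(S)$ be irreducible. Let $A=IC(\bar Y,\mathcal A)$, where $\mathcal A$ is an irreducible summand of $\pi_!\tilde{\mathcal E}$, and give $A$ a Frobenius structure. Every $F$-stable admissible complex is of this form, up to shift. Let $A',\mathcal A',L',S',\mathcal E'$ be a second such collection. Assume that $\mathcal E,\mathcal E'$ are strongly cuspidal, and that either $L,L'$ are not $G^0$-conjugate or $\mathcal E,\mathcal E'$ are clean.

For $w\in W$, choose a representative $n_w$ and an element $g_w\in G^0$ with $g_w^{-1}F(g_w)=n_w$. Let $L_w,S_w,Z_w,\mathcal E_w$ be the $g_w$-conjugates of $L,S,Z,\mathcal E$. The first three are $F$-stable.

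If $F^*\mathcal E\cong\mathcal E$, let $\Gamma\subset W$ be the stabilizer of the isomorphism class of $\mathcal E$. For $w\in\Gamma$, choose a Frobenius structure on $\mathcal E_w$, give $\check{\mathcal E}_w$ the dual one, and put
$$c_w=\mathrm{tr}\big(F,\mathrm{Hom}(\mathfrak K(L_w,S_w,\mathcal E_w),A)\big),\qquad c'_w=\mathrm{tr}\big(F,\mathrm{Hom}(\mathfrak K(L_w,S_w,\check{\mathcal E}_w),A')\big).$$

**Proposition 4.5.** (a) ([V, 24.18].) *The sum $|G^{0F}|^{-1}\sum_{g\in G^F}\chi_A(g)\chi_{A'}(g)$ is zero if $A'\not\cong\check A$. It equals $q^{\dim S-\dim L}$ if $A'=\check A$ with the dual Frobenius structure.*

(b) ([V, 24.20].) *Suppose that both data are unipotent and $F$-stable. The sum $|G^{0F}|^{-1}\sum_{u\in G^F_{un}}\chi_A(u)\chi_{A'}(u)$ is zero unless $(L',S',\mathcal E')$ is $G^0$-conjugate to $(L,S,\check{\mathcal E})$. If these two data are equal, the sum is*
$$q^{\dim S-\dim L}\,|\Gamma|^{-1}\sum_{w\in\Gamma}c_wc'_w\,|Z_w^F|^{-1}.$$

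In the notation of [V], $c_w=\mathrm{tr}(\iota_j^{-1}b_w^{-1},V_j)$ and $c'_w=\mathrm{tr}(b_w\iota_{j'},V_{j'})$. The factor $|\Gamma|$ printed in [V, 24.20(b)] is a misprint for $|\Gamma|^{-1}$, as the proof there shows. We prove the proposition in 4.6 and 4.7.

**4.6.** The restriction of $\mathcal A$ to $S_w^*$ is a direct sum of restrictions of conjugates of $\mathcal E$. So it extends uniquely, with its Frobenius structure, to a local system $\mathcal B_w\in\mathcal S(S_w)$. This extension is strongly cuspidal, and it is clean if $\mathcal E$ is. We show:
$$\chi_A=|W|^{-1}\sum_{w\in W}\chi_{\mathfrak K(L_w,S_w,\mathcal B_w)}.\tag{a}$$

The map $(g,xL_w)\mapsto(g,xg_wL)$ identifies the variety $\tilde Y$ of $(L_w,S_w)$ with that of $(L,S)$. It carries $F$ to $wF$, where $w$ acts by $(g,xL)\mapsto(g,xn_w^{-1}L)$. Since $\mathcal A$ is $G^0$-equivariant, it carries $\tilde{\mathcal B}_w$ to $\pi^*\mathcal A$. So every complex on the right of (a) is $IC(\bar Y,\pi_!\pi^*\mathcal A)$, with Frobenius composed with the action of $w$. Averaging over $W$ projects onto $A$, which proves (a).

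If $(L,S)$ and $(L',S')$ are not $G^0$-conjugate, then $A'\not\cong\check A$, and both sums in 4.5 vanish by (a) and 1.6(a). So we may assume that $(L',S')=(L,S)$. Define $\mathcal B'_w$ from $\mathcal A'$ in the same way.

Let $\Theta_{w,w'}$ be the set $\Theta$ for the pairs $(L_w,S_w)$ and $(L_{w'},S_{w'})$. For $n\in\Theta_{w,w'}$, equivariance of $\mathcal A'$ gives ${}^n\mathcal B'_{w'}\cong\mathcal B'_w$, compatibly with Frobenius. For $v\in W$, the coset $g_wn_vLg_{w'}^{-1}$ is $F$-stable exactly when $w'=v^{-1}wF(v)$, and it then has $|L_{w'}^F|$ rational points. Hence
$$\sum_{w'\in W}|\Theta_{w,w'}|/|L_{w'}^F|=|W|.$$
Now (a) and 1.6(a) give, for each $a\in\mathfrak a^F$,
$$\frac1{|G^{0F}|}\sum_{\substack{g\in G^F\\ \sigma(g)=a}}\chi_A(g)\chi_{A'}(g)=\frac1{|W|}\sum_{w\in W}\frac1{|L_w^F|}\sum_{\substack{y\in S_w^F\\ \sigma(y)=a}}\chi_{\mathcal B_w\otimes\mathcal B'_w}(y).\tag{b}$$

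**4.7.** Let $\mathcal H=H^0(\tilde Y,\pi^*(\mathcal A\otimes\mathcal A'))$. Global sections are invariant under the connected group $G^0$, and $S_w^*$ is dense in the smooth variety $S_w$. So $H^0(S_w,\mathcal B_w\otimes\mathcal B'_w)=\mathcal H$, with $F$ corresponding to $wF$. Summing 4.6(b) over $a$ and applying 4.1 gives
$$q^{\dim S-\dim L}\,|W|^{-1}\sum_{w\in W}\mathrm{tr}(wF,\mathcal H)=q^{\dim S-\dim L}\,\mathrm{tr}(F,H^0(Y,\mathcal A\otimes\mathcal A')).$$
The last space is zero unless $\mathcal A'\cong\check{\mathcal A}$. For $\mathcal A'=\check{\mathcal A}$ with the dual structure, it is spanned by the identity of $\mathcal A$, which is fixed by $F$. This proves 4.5(a).

For unipotent data, take $a=a_1$ in 4.6(b). As in 4.3, the result is
$$q^{\dim S-\dim L}\,|W|^{-1}\sum_{w\in W}\mathrm{tr}(wF,\mathcal H)\,|Z_w^F|^{-1}.$$
We have $\mathcal H=0$ unless $\mathcal E'$ is a $W$-conjugate of $\check{\mathcal E}$. Suppose that $\mathcal E'=\check{\mathcal E}$, and take $g_1=1$. The isotypic decomposition of $\mathcal B_1$ shows that $\mathcal H$ is induced from the $\Gamma\rtimes\langle F\rangle$-module
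$$\mathcal H_1=\mathrm{Hom}(\mathcal E,\mathcal B_1)\otimes\mathrm{Hom}(\check{\mathcal E},\mathcal B'_1).$$
The number $|Z_w^F|$ depends only on the $F$-conjugacy class of $w$. By Frobenius reciprocity we may therefore replace $W,\mathcal H$ by $\Gamma,\mathcal H_1$. By adjunction for $\pi$, $\mathrm{tr}(wF,\mathcal H_1)=c_wc'_w$. This proves 4.5(b). ∎

**4.8.** In [V, 24.18, 24.20] the hypotheses are printed for $\check{\mathcal E},\mathcal E'$, although the proofs there use them for $\mathcal E,\mathcal E'$, as we have done. The printed version also holds. Two further theorems, needed only for this remark, give it.

Suppose that $\check{\mathcal E}$ is strongly cuspidal. A parabolic $R$ as in 1.1 is defined by a cocharacter centralized by an element of $\delta$ [I, 1.17]. The groups $H_c^*(yU_R,K)$ are the stalks of the corresponding hyperbolic restriction of $K$. Braden's theorem [Br, Theorem 1] says that Verdier duality interchanges the hyperbolic restrictions for a cocharacter and its inverse. So $\mathcal E$ is strongly cuspidal.

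Suppose that $\check{\mathcal E}$ is clean. We used cleanness of $\mathcal E$ only to know that the characteristic function of $IC(\bar S_w,\mathcal B_w)$ vanishes off $S_w$. It suffices to check this for the simple subquotients of $\mathcal B_w$ as a local system with Frobenius structure. After rescaling, these have finite arithmetic monodromy, so their traces are the complex conjugates of those of their duals. Gabber's theorem [Fu, Theorem 3] says that intermediate extension preserves such compatibility of traces. The duals are clean, so the required vanishing follows.
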